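\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uinf}{u_{\infty}}
\newcommand{\intO}{\int_{\Omega}}
\newcommand{\avO}[1]{[#1]_{\Omega}}
\DeclareMathOperator{\ran}{ran}

\title[A short proof of equilibration with degenerate reactions]{A short proof of equilibration for chemical reaction-diffusion systems with degenerate reactions}
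\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Desvillettes, Phung and Tang showed that renormalised solutions of complex balanced reaction-diffusion systems without boundary equilibria converge exponentially to equilibrium, even if each reaction is active only on a part of the domain. We give a short proof of this theorem. The entropy-entropy dissipation inequality is obtained by averaging one finite dimensional inequality, in which every reaction is evaluated at a point of its own, and then applying the logarithmic Sobolev inequality. The sets where the reactions occur need only be measurable, and they may move in time. We also prove the existence of renormalised solutions, and their entropy law, for rates depending on space and time.
\end{abstract}

\maketitle

\noindent{\small\textbf{Classification AMS 2010:} 35B40, 35K57, 35Q92.}

\tableofcontents

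\section{Introduction and main results}

The entropy method for chemical reaction-diffusion systems goes back to \cite{Gro83,GGH96}, where the basic functional inequality was obtained by compactness, and to \cite{DF06}, where it was made quantitative for model reactions. General networks without boundary equilibria were treated by convexification in \cite{MHM15,DFT17}, and by estimating deviations from spatial averages in \cite{FT18}; see \cite{AKT26} for a recent application. In these works the reactions are active throughout the domain. A reaction confined to a subdomain was studied in \cite{DP22} by log convexity. Desvillettes, Phung and Tang \cite[Theorem 1.4]{DPT24} then proved exponential convergence for complex balanced networks of arbitrary order, provided that the reactions are active on sets which carry a Poincar\'e-Wirtinger inequality. Their proof, the only one we know of, passes from the solution to its averages on the reaction sets, then to its averages on the whole domain, and finally to a finite dimensional inequality quoted from \cite{FT18}. On the way it uses a decomposition of each reaction set and three Taylor expansions. In this paper we replace that chain, the quoted inequality included, by one elementary lemma. Since we never compare the solution with its averages on the reaction sets, the geometric condition on these sets disappears.

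\subsection{Chemical reaction-diffusion systems}

Let $\Omega\subset\R^n$ be a bounded connected Lipschitz domain, normalised by $|\Omega|=1$, and write $\R_+=[0,\infty)$. A network of $R$ reactions among $m$ species is a list
\[
y_r\xrightarrow{k_r(x,t)}y_r',\qquad y_r,y_r'\in\big(\{0\}\cup[1,\infty)\big)^m,\qquad r=1,\ldots,R.
\]
With mass action kinetics, the concentrations $u=(u_1,\ldots,u_m)$ solve
\begin{equation}\label{Sys}
\left\{
\begin{aligned}
&\partial_tu_i-\na\cdot(D_i(x,t)\na u_i)=f_i(x,t,u)&&\text{in }\Omega\times\R_+,\\
&D_i(x,t)\na u_i\cdot\nu=0&&\text{on }\partial\Omega\times\R_+,\\
&u_i(\cdot,0)=u_{i,0}&&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the outer normal and
\[
f(x,t,z)=\sum_{r=1}^Rk_r(x,t)\,z^{y_r}(y_r'-y_r),\qquad z^y=\prod_{i=1}^mz_i^{y_i},\qquad 0^0=1.
\]
The rates $k_r$ are non-negative and integrable on $\Omega\times(0,T)$ for every $T$. This is needed for the notion of solution to make sense, and is tacit in \cite{DPT24}.

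Let $\W$ be the $m\times R$ matrix with columns $y_r'-y_r$, and put $\avO{u}=\intO u\,dx$. Formally $q\cdot\avO{u}$ is conserved for each $q\in\ker\W^\top$. In other words, $\avO{u}$ stays in the \textit{compatibility class}
\[
\PP=\big(\avO{u_0}+\ran\W\big)\cap\R_+^m .
\]

\subsection{General systems with degenerate reactions}

View the reactions as the edges of a directed graph whose vertices are the complexes $y_r,y_r'$, and let $\C_1,\ldots,\C_s$ be its strongly connected components. We make two assumptions.
\begin{equation}\label{A}\tag{A}
\begin{tabular}{p{13cm}}
Both ends of every reaction lie in the same component.
\end{tabular}
\end{equation}
\begin{equation}\label{B}\tag{B}
\begin{tabular}{p{13cm}}
There are constants $\beta_r>0$ and functions $\alpha_l\ge0$ such that $k_r(x,t)=\beta_r\alpha_l(x,t)$ whenever $y_r\in\C_l$. There are also $\kappa,\rho>0$ such that, for every $r$ and a.e.\ $t$, the set $\omega_r(t)=\{x\in\Omega:k_r(x,t)\ge\kappa\}$ has measure at least $\rho$.
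\end{tabular}
\end{equation}
Assumption \eqref{A} is that of \cite{DPT24}. Assumption \eqref{B} is weaker than the one made there, which asks for a positive lower bound on $\alpha_l$ on a fixed set of positive measure carrying a Poincar\'e-Wirtinger inequality.

\begin{definition}\label{def:CBE}
A point $c\in\R_+^m$ is a complex balanced equilibrium (CBE) if
\begin{equation}\label{balance}
\sum_{r:\,y_r=y}\beta_rc^{y_r}=\sum_{r:\,y_r'=y}\beta_rc^{y_r}\qquad\text{for every complex }y.
\end{equation}
It is called positive if $c\in(0,\infty)^m$, and a boundary equilibrium otherwise.
\end{definition}

\begin{theorem}\label{thm:main}
Let $u_0\in L^1(\Omega)^m$ be non-negative with $\sum_i\intO u_{i,0}|\log u_{i,0}|\,dx<\infty$. Suppose that
\begin{itemize}
\item[(i)] \eqref{A} and \eqref{B} hold;
\item[(ii)] $D_i\in L^\infty_{\rm loc}(\R_+;L^\infty(\Omega;\R^{n\times n}_{\rm sym}))$, and $D_i\ge\underline D_i\,{\rm Id}$ a.e.\ for constants $\underline D_i>0$;
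\item[(iii)] the network has a positive CBE;
\item[(iv)] $\PP$ contains no boundary equilibrium.
\end{itemize}
Then $\PP$ contains exactly one CBE $\uinf$, and \eqref{Sys} has a global renormalised solution in the sense of Definition \ref{def:ren}. Every such solution satisfies
\begin{equation}\label{decay}
\sum_{i=1}^m\|u_i(t)-u_{i,\infty}\|_{L^1(\Omega)}\le Ce^{-\lambda t}\qquad\text{for all }t\ge0,
\end{equation}
with $\lambda=\lambda_0\rho$. The constants $C,\lambda_0>0$ depend only on $\Omega$, the complexes $y_r,y_r'$, the numbers $\underline D_i$ and $\kappa$, the equilibrium $\uinf$, and an upper bound $L$ for the initial entropy $\E(u_0|\uinf)$ defined below.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.4]{DPT24}. As in that theorem, the rate involves a finite dimensional constant which is not explicit. Two further theorems of \cite{DPT24} concern bounded solutions of a particular three-species system. They give explicit constants, and one of them allows a degenerate diffusion. We do not reprove them.
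\end{remark}

To describe the proof, let $\Psi(a;b)=a\log(a/b)-a+b$, with $\Psi(0;b)=b$, and define
\[
H(z|c)=\sum_{i=1}^m\Psi(z_i;c_i),\qquad \E(u|c)=\intO H(u|c)\,dx .
\]
For a positive CBE $c$, we measure the imbalance of the $r$-th reaction by
\[
g_r(z|c)=(z/c)^{y_r/2}-(z/c)^{y_r'/2},
\]
and we work with the following lower bound for the entropy dissipation at time $t$:
\[
\D(u|c)=4\sum_{i=1}^m\underline D_i\intO|\na\sqrt{u_i}|^2dx+\sum_{r=1}^Rc^{y_r}\intO k_r(x,t)\,g_r(u|c)^2dx .
\]
The main task is to show
\[
\boxed{\D(u|\uinf)\gtrsim\rho\,\E(u|\uinf)}\qquad\text{whenever }\avO{u}\in\PP\text{ and }\E(u|\uinf)\le L.
\]
Our observation is that a single point $x_r$ per reaction is enough. If $u(x_r)$ is close to $\avO{u}$ and nearly balances the $r$-th reaction, for each $r$, then $\avO{u}$ is close to $\uinf$, with a linear estimate (Lemma \ref{lem:key}). No bound on $u(x_r)$ is required, so this estimate can be averaged over $x_r\in\omega_r(t)$.

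Several ingredients come from earlier work. Splitting the entropy at the spatial average and using the logarithmic Sobolev inequality is standard \cite{DF14,MHM15,FT18}. When all the points $u(x_r)$ equal $\avO{u}$, Lemma \ref{lem:key} reduces to the finite dimensional inequality of \cite[Theorem 1.1]{FT18}, which was also proved by contradiction. Our proof of the lemma ends with a quantitative form of the classical uniqueness argument for positive equilibria \cite{HJ72}. Pointwise estimates were integrated over measurable reaction sets in \cite[Section 3]{DPT24}, for bounded solutions of the three-species system.

The existence of renormalised solutions, their entropy law and their conservation laws are due to Fischer \cite{Fis15,Fis17}, and \cite{DPT24} quotes them from there. Fischer states them for reaction terms that depend on $u$ alone, as does the recent extension \cite{HT26}. We therefore prove them for \eqref{Sys} in Section \ref{sec3}. A reader who takes them for granted, as \cite{DPT24} does, needs only Section \ref{sec2}.

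\medskip
\textbf{Notation.}
\begin{itemize}
\item Products, quotients, roots, exponentials and logarithms of vectors are taken componentwise, and $\one=(1,\ldots,1)$.
\item $Q_T=\Omega\times(0,T)$ and $k=\sum_rk_r$.
\item $X\lesssim Y$ means $X\le CY$. In Section \ref{sec2} the constant depends only on the quantities listed in Theorem \ref{thm:main}, unless we say otherwise.
\end{itemize}

\medskip
\textbf{Organization of the paper.} Section \ref{sec2} proves Theorem \ref{thm:main}, using two statements on renormalised solutions. These are proved in Section \ref{sec3}.

\section{Degenerate reactions - Proof of Theorem \ref{thm:main}}\label{sec2}

The hypotheses of Theorem \ref{thm:main} are in force from now on. The notion of solution is that of \cite{Fis15}, in the form used in \cite{DPT24}.

\begin{definition}\label{def:ren}
A function $u:\Omega\times\R_+\to\R_+^m$ with $u(0)=u_0$ is a global renormalised solution of \eqref{Sys} if, for every $T>0$, one has $u_i\log u_i\in L^\infty(0,T;L^1(\Omega))$, $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$, and
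\begin{equation}\label{ren}
\begin{aligned}
\intO\xi(u)\psi\,dx\,\Big|_0^T-\int_{Q_T}\xi(u)\partial_t\psi
={}&-\sum_{i,j}\int_{Q_T}\psi\,\partial_i\partial_j\xi(u)\,D_i\na u_i\cdot\na u_j\\
&-\sum_i\int_{Q_T}\partial_i\xi(u)\,D_i\na u_i\cdot\na\psi+\int_{Q_T}\psi\,\na\xi(u)\cdot f(x,t,u)
\end{aligned}
\end{equation}
for all $\psi\in C^\infty(\overline\Omega\times\R_+)$ and all smooth $\xi:\R_+^m\to\R$ with compactly supported gradient. Here $\na u_i=2\sqrt{u_i}\,\na\sqrt{u_i}$.
\end{definition}

\begin{proposition}\label{pro:existence}
System \eqref{Sys} has a global renormalised solution.
\end{proposition}

\begin{lemma}\label{lem:law}
For every renormalised solution $u$ and every positive CBE $c$,
\begin{equation}\label{law}
\E(u(t)|c)+\int_\tau^t\D(u(t')|c)\,dt'\le\E(u(\tau)|c)\qquad\text{for all }0\le\tau\le t.
\end{equation}
Moreover, $\avO{u(t)}\in\PP$ for all $t\ge0$.
\end{lemma}

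We shall use the elementary bounds
\begin{equation}\label{elem}
(\sqrt a-\sqrt b)^2\le\Psi(a;b)\le(a-b)\log(a/b),
\end{equation}
the second for $a,b>0$. We also use the logarithmic Sobolev inequality on a bounded Lipschitz domain (see e.g.\ \cite{DF14,FT18}): there is $C_\Omega$ such that every $v\ge0$ with $\sqrt v\in H^1(\Omega)$ satisfies
\begin{equation}\label{LSI}
\intO\Psi(v;\avO{v})\,dx\le C_\Omega\intO|\na\sqrt v|^2dx .
\end{equation}
The next lemma collects classical facts on complex balance; see \cite{HJ72} and \cite[Proposition 2.1]{DFT17}.

\begin{lemma}\label{lem:CBE}
Let $c$ be a positive CBE.
\begin{itemize}
\item[(a)] If $z\in\R_+^m$ and $g_r(z|c)=0$ for all $r$, then $z$ is a CBE. In particular, $ce^q$ is a positive CBE for every $q\in\ker\W^\top$.
\item[(b)] For $z\in(0,\infty)^m$, one has $f(x,t,z)\cdot\log(z/c)\le-\sum_rk_r(x,t)\,c^{y_r}g_r(z|c)^2$.
\item[(c)] The class $\PP$ contains a CBE.
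\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiply \eqref{balance} by $(z/c)^y$ and use $(z/c)^{y_r'}=(z/c)^{y_r}$.

(b) With $a_r=(z/c)^{y_r}$ and $b_r=(z/c)^{y_r'}$,
\[
f\cdot\log(z/c)=\sum_rk_rc^{y_r}a_r\log(b_r/a_r)=-\sum_rk_rc^{y_r}\Psi(a_r;b_r)+\sum_rk_rc^{y_r}(b_r-a_r).
\]
By \eqref{A} and \eqref{B}, all reactions entering or leaving a given complex share the same factor $\alpha_l$. So \eqref{balance} holds with $k_r$ in place of $\beta_r$, and the last sum vanishes when its terms are grouped by complex. Now apply \eqref{elem}.

(c) For $\delta>0$, let $c^\delta$ minimise $H(\cdot|c)$ on $(\avO{u_0}+\delta\one+\ran\W)\cap\R_+^m$. This convex set contains a positive point and $\Psi(\cdot;c_i)$ has slope $-\infty$ at $0$, so $c^\delta$ is positive. Hence $\log(c^\delta/c)\in\ker\W^\top$, and $c^\delta$ is a CBE by (a). Since $H(c^\delta|c)\le H(\avO{u_0}+\delta\one|c)$, the points $c^\delta$ stay bounded as $\delta\to0$. Any limit point is a CBE in $\PP$.
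\end{proof}

Fix a CBE $\uinf\in\PP$. It is positive by (iv). In the rest of this section we write $g_r(z)=g_r(z|\uinf)$.

\begin{proposition}\label{pro:EED}
Let $t$ be such that $|\omega_r(t)|\ge\rho$ for all $r$. If $u:\Omega\to\R_+^m$ satisfies $\sqrt{u_i}\in H^1(\Omega)$, $\avO{u}\in\PP$ and $\E(u|\uinf)\le L$, then
\[
\D(u|\uinf)\ge2\lambda_0\rho\,\E(u|\uinf),
\]
where $\lambda_0>0$ depends only on the quantities listed in Theorem \ref{thm:main}.
\end{proposition}

The proposition rests on the following lemma.

\begin{lemma}\label{lem:key}
For all $z\in\PP$ with $H(z|\uinf)\le L$, and all $w^{(1)},\ldots,w^{(R)}\in\R_+^m$,
\begin{equation}\label{key}
H(z|\uinf)\lesssim\Delta^2,\qquad\text{where}\quad\Delta^2=\sum_{r=1}^R\Big(\big|\sqrt{w^{(r)}}-\sqrt z\big|^2+g_r(w^{(r)})^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of tuples $(z,w^{(1)},\ldots,w^{(R)})$ along which $H(z|\uinf)>0$ and $\Delta^2/H(z|\uinf)\to0$. The bound $H(z|\uinf)\le L$ gives $\Delta\to0$ and, along a subsequence, $z\to z^*\in\PP$. Then $w^{(r)}\to z^*$ and $g_r(z^*)=0$ for every $r$. By Lemma \ref{lem:CBE}(a), $z^*$ is a CBE, and by (iv) it is positive.

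After dropping finitely many terms, all the points $z$ and $w^{(r)}$ therefore lie in one compact subset of $(0,\infty)^m$. The constants below may depend on this subset. The function
\[
\ell_r(w)=(y_r'-y_r)\cdot\log(w/\uinf)=2\log\big((w/\uinf)^{y_r'/2}\big)-2\log\big((w/\uinf)^{y_r/2}\big)
\]
is Lipschitz in $\sqrt w$ on this subset, and satisfies $|\ell_r|\lesssim|g_r|$ there. Thus
\[
|\ell_r(z)|\lesssim\big|\sqrt{w^{(r)}}-\sqrt z\big|+|g_r(w^{(r)})|\lesssim\Delta .
\]
Since $z-\uinf\in\ran\W$, we can write $z-\uinf=\sum_r\gamma_r(y_r'-y_r)$ with $|\gamma_r|\lesssim|z-\uinf|$. The first bound in \eqref{elem} gives $|z-\uinf|\lesssim H(z|\uinf)^{1/2}$, and the second gives
\[
H(z|\uinf)\le(z-\uinf)\cdot\log(z/\uinf)=\sum_r\gamma_r\,\ell_r(z)\lesssim H(z|\uinf)^{1/2}\Delta .
\]
So $H(z|\uinf)\lesssim\Delta^2$ along the sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:EED}]
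Put $z=\avO{u}$. Directly from the definitions,
\begin{equation}\label{split}
\E(u|\uinf)=\E(u|z)+H(z|\uinf),
\end{equation}
so $H(z|\uinf)\le L$. Take $w^{(r)}=u(x_r)$ in \eqref{key}, and average over $x_r\in\omega_r(t)$ for each $r$. Using \eqref{elem} and $k_r\ge\kappa$ on $\omega_r(t)$, we find
\[
H(z|\uinf)\lesssim\frac1\rho\sum_r\int_{\omega_r(t)}\Big(|\sqrt u-\sqrt z|^2+g_r(u)^2\Big)dx
\lesssim\frac1\rho\Big(\E(u|z)+\D(u|\uinf)\Big).
\]
By \eqref{LSI}, $\E(u|z)\lesssim\D(u|\uinf)$. As $\rho\le1$, inserting these two bounds in \eqref{split} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A solution exists by Proposition \ref{pro:existence}. Let $u$ be any renormalised solution and put $E(t)=\E(u(t)|\uinf)$. By Lemma \ref{lem:law}, $E$ is non-increasing, $E\le L$, and $\avO{u(t)}\in\PP$. Proposition \ref{pro:EED} and \eqref{law} then give, with $\lambda=\lambda_0\rho$,
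\[
\big(1+2\lambda(t-\tau)\big)E(t)\le E(t)+2\lambda\int_\tau^tE(t')\,dt'\le E(\tau)\qquad\text{for }0\le\tau\le t.
\]
Apply this on $N$ equal subintervals of $[0,t]$ and let $N\to\infty$ to get $E(t)\le Le^{-2\lambda t}$. By the Cauchy-Schwarz inequality and \eqref{elem},
\[
\|u_i-u_{i,\infty}\|_{L^1}\le\|\sqrt{u_i}-\sqrt{u_{i,\infty}}\|_{L^2}\,\|\sqrt{u_i}+\sqrt{u_{i,\infty}}\|_{L^2}\le\sqrt{E}\,\big(\sqrt L+2\sqrt{u_{i,\infty}}\big).
\]
This is \eqref{decay}. The argument applies to any CBE in $\PP$, and $u$ has only one limit, so $\uinf$ is unique.
\end{proof}

\section{Renormalised solutions - Proofs of Lemma \ref{lem:law} and Proposition \ref{pro:existence}}\label{sec3}

From Section \ref{sec2} we use only Definition \ref{def:ren} and Lemma \ref{lem:CBE}(a),(b). Fix a positive CBE $c$, and a smooth non-increasing $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Constants may now depend on the data and on the time interval. They do not depend on the parameters $N,M,\delta,\eps,\eps'$ unless a subscript says so.

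\subsection{Entropy and conservation laws}

Truncating the entropy by a slowly varying cut-off is an idea of \cite{Fis17}. The conservation laws will follow by varying the equilibrium.

\begin{proof}[Proof of Lemma \ref{lem:law}]
For $N\ge1$ and $h\ge0$, let
\[
\Theta_N(h)=\int_0^h\chi\Big(\frac{\log\log(e+\sigma)}N\Big)d\sigma .
\]
Then $\Theta_N'$ has compact support, $\Theta_N'\uparrow1$ as $N\to\infty$, and $(e+h)\log(e+h)\,|\Theta_N''(h)|\le C/N$. For $0<\delta<1/2$, use \eqref{ren} with $\psi=1$ and $\xi(z)=\Theta_N(H(z+\delta\one|c))$. Writing $w=u+\delta\one$ and $h=H(w|c)$, we have
\[
\partial_i\partial_j\xi(u)=\Theta_N'(h)\frac{\delta_{ij}}{w_i}+\Theta_N''(h)\log\frac{w_i}{c_i}\log\frac{w_j}{c_j}.
\]
Now $w_i\log^2(w_i/c_i)\le C(e+h)\log(e+h)$. This is clear if $w_i\le e^2c_i$, and otherwise it follows from $h\ge\frac12w_i\log(w_i/c_i)\ge w_i$. Since also $|\na u_i|\le2\sqrt{w_i}\,|\na\sqrt{u_i}|$, the terms containing $\Theta_N''$ contribute at most $\frac CN\sum_i\|\na\sqrt{u_i}\|_{L^2(Q_t)}^2$ in absolute value.

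Where $\Theta_N'(h)\ne0$ we have $|w|\le C_N$. There, $|\log(w/c)|\le C_N|\log\delta|$, and $|f(x,t,u)-f(x,t,w)|\le C_N\delta k$ because all exponents lie in $\{0\}\cup[1,\infty)$. Applying Lemma \ref{lem:CBE}(b) at $w$, we obtain
\[
\intO\Theta_N(h)\,dx\,\Big|_\tau^t+\int_\tau^t\!\intO\Theta_N'(h)\Big(\sum_i\underline D_i\frac{|\na u_i|^2}{w_i}+\sum_rk_rc^{y_r}g_r(w|c)^2\Big)\le\frac CN+C_N\delta|\log\delta| .
\]
Let $\delta\to0$, using bounded convergence in the first term and Fatou's lemma in the second. (Recall that $\na\sqrt{u_i}=0$ a.e.\ on $\{u_i=0\}$.) Then let $N\to\infty$, using monotone convergence. This gives \eqref{law}, first for $\tau=0$, which shows that the entropy is finite at all times, and then for all $\tau$.

For $q\in\ker\W^\top$, the point $ce^q$ is also a positive CBE, and $H(z|ce^q)=H(z|c)-q\cdot z+{\rm const}$. So \eqref{law} for $ce^q$, with $\tau=0$, yields
\[
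q\cdot\big(\avO{u_0}-\avO{u(t)}\big)\le\E(u_0|c)\qquad\text{for all }q\in\ker\W^\top .
\]
A linear form that is bounded above vanishes. Hence $\avO{u(t)}\in\PP$.
\end{proof}

\subsection{Global existence}

Steps 1 and 2 below follow the scheme of \cite{Fis15}. In place of the defect measures used there, we compare two approximate solutions with each other, as Blanchard and Murat \cite{BM97} did for scalar equations with $L^1$ data.

\begin{proof}[Proof of Proposition \ref{pro:existence}]
\textit{Step 1: approximation.} For $0<\eps<1$, replace $f$ and $u_0$ in \eqref{Sys} by
\[
f^\eps(x,t,z)=\chi(\eps|z|)\,1_{\{\eps k(x,t)\le1\}}\,f(x,t,z^+),\qquad u^\eps_{i,0}=\min(u_{i,0},1/\eps)+\eps .
\]
The function $f^\eps$ is bounded and Lipschitz in $z$, uniformly in $(x,t)$. Linear parabolic theory and the contraction principle give a global weak solution $u^\eps$, with components in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ for every $T$. Since $-C_\eps z_i^+\le f_i^\eps\le C_\eps$, the weak maximum principle gives $\eps e^{-C_\eps t}\le u_i^\eps\le C_\eps(1+t)$.

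By the usual chain rule, $u^\eps$ satisfies \eqref{ren}, with $f^\eps$ for $f$, for every smooth $\xi$ on $(0,\infty)^m$. The same holds for a pair $U=(u^\eps,u^{\eps'})$, regarded as a solution of a system of $2m$ equations. Taking $\xi=H(\cdot|c)$ and $\psi=1$, we get from Lemma \ref{lem:CBE}(b)
\begin{equation}\label{apriori}
\sup_{t\ge0}\E(u^\eps(t)|c)+\sum_i\int_0^\infty\!\intO|\na\sqrt{u_i^\eps}|^2\le C .
\end{equation}

\textit{Step 2: compactness.} Let $\xi(z)=z_i\chi(|z|/M)$. By \eqref{apriori} and \eqref{ren}, $\xi(u^\eps)$ is bounded in $L^2(0,T;H^1(\Omega))$ and its time derivative is bounded in $L^1(0,T;H^n(\Omega)')$, uniformly in $\eps$. A family with these two bounds is relatively compact in $L^2(Q_T)$ \cite[Corollary 4]{Sim87}. Moreover, \eqref{apriori} gives $\|u_i^\eps-\xi(u^\eps)\|_{L^1(Q_T)}\le C/\log M$ for $M\ge2$. So $(u^\eps)$ is relatively compact in $L^1(Q_T)$. Along a sequence $\eps\to0$, to which $\eps$ and $\eps'$ are restricted from now on,
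\begin{equation}\label{conv}
u^\eps\to u\quad\text{a.e.},\qquad\sqrt{u_i^\eps}\rightharpoonup\sqrt{u_i}\quad\text{in }L^2(0,T;H^1(\Omega))\text{ for every }T.
\end{equation}
By Fatou's lemma, $u$ has the integrability required in Definition \ref{def:ren}.

\textit{Step 3: comparison of two approximations.} Put $v=u^\eps-u^{\eps'}$ and $\sigma=e+\sum_i(u_i^\eps+u_i^{\eps'})$. We claim that for all $M$ and $T$,
\begin{equation}\label{cauchy}
\sup_{t\le T}\int_{\Omega\cap\{\sigma\le M\}}|v|^2dx+\int_{Q_T\cap\{\sigma\le M\}}|\na v|^2\longrightarrow0\qquad\text{as }\eps,\eps'\to0 .
\end{equation}
Apply \eqref{ren} to the pair $U$, with $\psi=1$ and the function
\[
\eta(U)=\theta(\sigma)\Phi(v),\qquad\theta(\sigma)=\chi\Big(\frac{\log\sigma}N\Big),\qquad\Phi(v)=\sum_i\Big(\sqrt{1+v_i^2}-1\Big).
\]
We have $\sigma|\theta'|+\sigma^2|\theta''|\le C/N$, $0\le\Phi\le\sigma$ and $|\na\Phi|\le C$. The terms of the Hessian of $\eta$ in which $\theta$ is differentiated are thus at most $C/(N\sigma)$ in absolute value. Since $|\na U|^2/\sigma\le4|\na\sqrt U|^2$, they contribute at most $C/N$ by \eqref{apriori}. The remaining quadratic terms add up to $\theta\sum_i(1+v_i^2)^{-3/2}D_i\na v_i\cdot\na v_i$.

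The gradient of $\eta$ is supported in $\{\sigma\le e^{2N}\}$ and bounded by $C_N\min(|v|,1)$. So the reaction term is at most $C_N\int_{Q_T}k\min(|v|,1)$, which tends to $0$ by dominated convergence. The initial term tends to $0$ because $u_0^\eps\to u_0$ in $L^1$. Therefore
\[
\limsup_{\eps,\eps'\to0}\bigg(\sup_{t\le T}\intO\theta\,\Phi(v)\,dx+\sum_i\int_{Q_T}\frac{\theta\,|\na v_i|^2}{(1+v_i^2)^{3/2}}\bigg)\le\frac CN .
\]
If $N\ge\log M$, then on $\{\sigma\le M\}$ we have $\theta=1$, $|v|\le M$ and $|v|^2\le C_M\Phi(v)$. Letting $N\to\infty$ proves \eqref{cauchy}.

By \eqref{apriori}, $\int_{\Omega\cap\{\sigma>M\}}|v|\,dx\le C/\log M$ at all times. Together with \eqref{cauchy}, this shows that $u^\eps\to u$ in $C([0,T];L^1(\Omega))$. In particular $u(0)=u_0$.

\textit{Step 4: passage to the limit.} Let $\xi$, $\psi$ and $T$ be as in Definition \ref{def:ren}. The function $\xi$ is constant outside a bounded set, and constants satisfy \eqref{ren}, so we may assume that $\xi$ has compact support. Put $\eta(z,z')=\xi(z)\chi(|z'|/M)$, with $M$ so large that $\eta(z,z)=\xi(z)$ for all $z$. Write \eqref{ren} for the pair $U$ and the function $\eta$. We let first $\eps\to0$ and then $\eps'\to0$.

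The terms without gradients of $U$ converge by dominated convergence and the $C([0,T];L^1)$ convergence. The terms linear in $\na U$ converge by \eqref{conv}. Each quadratic term has a coefficient $a(U)$, with $a$ continuous and compactly supported. By \eqref{cauchy} and \eqref{apriori}, we may exchange $\na u^\eps$ and $\na u^{\eps'}$ in either factor, with an error that tends to $0$ as $\eps,\eps'\to0$. Each such term then takes the form
\[
\int_{Q_T}\psi\,a(U)\,D_i\na u_i^\eps\cdot\na u_j^{\eps'}
=4\int_{Q_T}\psi\,a(U)\sqrt{u_i^\eps u_j^{\eps'}}\;D_i\na\sqrt{u_i^\eps}\cdot\na\sqrt{u_j^{\eps'}} .
\]
In each of the two successive limits, one gradient is fixed, the other converges weakly in $L^2$, and the coefficient converges boundedly a.e. The iterated limit is therefore $\int_{Q_T}\psi\,a(u,u)\,D_i\na u_i\cdot\na u_j$.

We have obtained \eqref{ren} for the pair $(u,u)$ and the function $\eta$. By the chain rule for $\xi(z)=\eta(z,z)$, this is \eqref{ren} for $u$ and $\xi$.
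\end{proof}

\end{document}
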